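\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{parrafo}[theorem]{{\!}}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\slp}{sl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathbb A}
\newcommand{\m}{\mathfrak m}

\title{Strongly transversal morphisms in arbitrary characteristic}
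\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\beta\colon X'\to X$ be a transversal morphism of generic rank $r$ between varieties over a perfect field, and let $s\geq2$ be the maximum multiplicity of $X$. Abad, Bravo and Villamayor proved that, in characteristic zero, $\beta$ is strongly transversal exactly when an extension of Rees algebras $\G_X\subset\G_{X'}$ is finite. They also showed that this criterion fails in characteristic $p$.

We give necessary and sufficient conditions for strong transversality in every characteristic. We deduce that finiteness alone is a criterion precisely when $p\nmid r$ and either $p\nmid s$ or $s=p$; for normal $X$, precisely when $p\nmid r$. Finally, we show that every finite extension of $K(X)$ is the function field of a strongly transversal morphism defined over the whole of $X$, and that there is a largest one.
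\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a variety over a perfect field $k$, let $s\geq2$ be the largest multiplicity of its points, and let $F_s(X)$ be the closed set where this value is reached. Consider a finite dominant morphism of varieties $\beta\colon X'\to X$, of generic rank $r$. By Zariski's formula, no point of $X'$ has multiplicity greater than $rs$. If this bound is reached, $\beta$ is called \emph{transversal}, and it then identifies $F_{rs}(X')$ with a closed subset of $F_s(X)$.

A \emph{local sequence} is a succession of blow ups at regular centers of multiplicity $s$, open restrictions, and products with $\A^1$. The morphism is \emph{strongly transversal} if $F_{rs}(X')\to F_s(X)$ is onto, and remains so along every local sequence \cite[4.7--4.9]{ABV}. In that case, lowering the maximum multiplicity is the same problem for $X$ and for $X'$.

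These notions are due to Abad, Bravo and Villamayor \cite{ABV}. A transversal morphism gives an extension $\G_X\subset\G_{X'}$ of Rees algebras attached to the two loci. By \cite[Theorem 7.2]{ABV}, this extension is finite if $\beta$ is strongly transversal, and the converse holds in characteristic zero. The converse fails in characteristic $2$ \cite[Example 7.5]{ABV}. Later, Bravo and Encinas \cite{BE} found what finiteness means in any characteristic: assuming that the two loci are homeomorphic, it says that corresponding arcs of $X'$ and $X$ have the same persistence in their Nash multiplicity sequences. To our knowledge, no criterion for strong transversality itself was available in positive characteristic.

\medskip
\paragraph*{\bf Characterization of strong transversality}
Locally in \'etale topology, $X$ is finite of generic rank $s$ over a smooth variety $Z$. To an arc $x$ of $Z$ we attach a number $\sigma_x$. It is the minimum of the order of $\G_X$ over $x$, and of the precision with which the fiber over $x$ can be approximated by a single \emph{rational} point. Theorem~\ref{main} says that $\beta$ is strongly transversal if and only if $X$ and $X'$ have the same function $\sigma$.

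The theorem gives two further forms of this criterion. One isolates what is missing from \cite[Theorem 7.2]{ABV}: to the finiteness of $\G_X\subset\G_{X'}$ one has to add a single condition, on arcs with vanishing derivative. The other says that the presentations of $X$ and $X'$ are related by local sections, as in the theory of maximal contact, but only after a blow up of the ambient space, and up to a factor $c<1$ arbitrarily close to $1$. The blow up is necessary (Example~\ref{nine}).

No resolution of singularities is assumed. If the presentation of $X$ has a log resolution, then one can take $c=1$, and finitely many divisors decide the question (Theorem~\ref{finite}). We do not prove this last refinement without that hypothesis.

\medskip
\paragraph*{\bf Global construction}
Given a finite extension $L$ of $K(X)$, a strongly transversal morphism with function field $L$ is constructed in \cite[Theorem 8.2]{ABV}, for normal $X$ and locally in \'etale topology. Its global existence is left open there. Theorem~\ref{global} settles this for every $X$. It produces one variety $X_L$ with function field $L$, such that the strongly transversal morphisms with function field inside $L$ are exactly the finite morphisms dominated by $X_L$.

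\medskip
\paragraph*{\bf The range of the integrality criterion}
Theorem~\ref{range} determines all the triples $(p,s,r)$ for which finiteness of $\G_X\subset\G_{X'}$ implies strong transversality in characteristic $p$. The condition is
\[
p\nmid r,\qquad\text{and}\qquad p\nmid s\ \text{ or }\ s=p .
\]
For normal $X$ the condition is $p\nmid r$. Thus the criterion survives in multiplicity $p$, while in multiplicities $2p,3p,\dots$ it fails even for birational morphisms of curves.

\medskip
\paragraph*{\bf On the organization of the paper}
Part~\ref{p1} recalls local presentations and introduces $\sigma$. Its definition is modelled on the H-functions of Benito and Villamayor \cite{BV}, which combine a slope with the order of an elimination algebra at a point of $Z$. Part~\ref{p2} contains the characterization, and Part~\ref{p3} its two applications. References to \cite{ABV} use the numbering of the arXiv version.

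\part{Presentations and slopes}\label{p1}

\section{Local presentations of the multiplicity}

\begin{parrafo}\label{charts}{\bf Setting and charts.}
Throughout, $\beta\colon X'\to X$ is finite and dominant of generic rank $r$, and $s\geq2$ is the maximum multiplicity of $X$. We write $p$ for the characteristic. If $p=0$, every positive integer counts as prime to $p$.

A \emph{chart} consists of an affine scheme $\Spec B$, \'etale over $X_{\bar k}$, and a finite morphism of generic rank $s$ from it to a smooth affine $\bar k$-variety $Z=\Spec S$ with \'etale coordinates $x_1,\dots,x_d$. Finitely many charts cover $F_s(X)$ (see \cite{Vi}, \cite[5.12]{ABV}), and we fix such a family. We denote by $\Spec B'$ the pull-back of $X'$ to a chart.

Multiplicities, regular centers and blow ups are compatible with \'etale maps and with the extension $\bar k/k$. So surjectivity along a given local sequence of $X$ can be checked on the charts. When working in a chart we write $k$ for $\bar k$.
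\end{parrafo}

\begin{parrafo}\label{pres}{\bf Presentations.}
Let $A=S[\theta_1,\dots,\theta_m]$ be a reduced, finite, torsion-free extension of $S$, of generic rank $n$. The algebras $B$ and $B'$ are examples. Let $f_l\in S[T_l]$ be the minimal polynomial of $\theta_l$, and $d_l$ its degree. On $Z\times\A^m\supset\Spec A$, let $\K_A$ be the differential Rees algebra generated by the $f_lW^{d_l}$. Set $\HH_A=\K_A\cap S[W]$. We use the following facts from \cite{Vi} and \cite{ABV}.

\begin{enumerate}[(P1)]
\item Multiplicities on $\Spec A$ are at most $n$. There is a point of multiplicity $n$ over a closed point $z\in Z$ if and only if, for some $c\in k^m$, the coefficient of $T^{d_l-j}$ in $f_l(T+c_l)$ lies in $\m_z^j$ for all $l,j$. That point is then alone in its fiber \cite[2.3, 5.12]{ABV}.

\item A regular center of multiplicity $n$ maps isomorphically to a regular center in $Z$. Translate the $\theta_l$ by elements of $S$ so that they vanish on it. Then the blow up of $\Spec A$ is finite over that of $Z$, and is generated by the $\theta_l/e$, where $e$ is a local equation of the exceptional divisor \cite[2.8, 3.6, 4.2, 4.3]{ABV}.

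\item The restriction of $\K_A$ to $\Spec A$ is finite over $\HH_A$ \cite[7.8]{ABV}. Its elements of positive degree cut out the locus of multiplicity $n$. For $A=B$, its integral closure is $\G_X$ \cite[5.23]{ABV}.

\item Along a local sequence, the image in $Z_i$ of the locus of multiplicity $n$ is contained in the singular locus of the transform of $\HH_A$ \cite[6.14]{ABV}. Under a blow up, the transform of $gW^j$ is $(g/e^j)W^j$.
\end{enumerate}

We choose generators $\theta_1,\dots,\theta_m$ of $B$, and complete them to generators $\theta_1,\dots,\theta_{m'}$ of $B'$. The corresponding objects are written $V=Z\times\A^m$, $\K$, $\HH$, and $V'=V\times\A^{m'-m}$, $\K'$, $\HH'$. Thus $\K\subset\K'$ and $\HH\subset\HH'$. By (P3), if $\beta$ is transversal then $\G_X\subset\G_{X'}$ is finite if and only if $\HH\subset\HH'$ is finite on each chart.
\end{parrafo}

\section{Slopes along valuations}

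\begin{parrafo}{\bf Points, arcs and orders.}
A \emph{valued field} will be a field $F\supset k$, complete for a nontrivial real valuation $v$ which is trivial on $k$. We write $R$ for its valuation ring, and extend $v$ to $\bar F$. A \emph{point} of $Z$ is an element $x\in Z(R)$; the field $F$ is part of the data. An \emph{arc} is a point with $F=k((t))$. We write $a\equiv_\rho b$ if $v(a-b)\geq\rho$. For points, this notation means that the values of all regular functions are congruent.

The \emph{order} at a point $y$ of a Rees algebra with generators $g_iW^{n_i}$ is $\min_i v(g_i(y))/n_i$. It depends only on the integral closure. By the valuative criterion, an extension of Rees algebras on $Z$ is finite if and only if the orders agree on all arcs, and then they agree at all points.

Let $\rho>0$. Over any valued extension of $F$, the points congruent to $x$ for $\equiv_\rho$ are the points $x+u$ with $v(u_j)\geq\rho$. They are given by Taylor's formula $g(x+u)=\sum\Delta^\alpha g(x)u^\alpha$, where the $\Delta^\alpha$ are the Hasse derivatives. In particular, let $u_1,\dots,u_d$ be variables, and let $F^\rho$ be the completion of $F(u)$ for
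\[
v\Big(\sum c_\alpha u^\alpha\Big)=\min_\alpha\big(v(c_\alpha)+\rho|\alpha|\big).
\]
The point $x^\rho=x+u$, over $F^\rho$, is the \emph{Gauss point} of radius $\rho$. It defines an injective map $S\to F^\rho$.
\end{parrafo}

\begin{definition}
Let $A$ be as in \ref{pres}, and let $x$ be a point of $Z$. Let $A(x)$ be the finite set of homomorphisms $A\to\bar F$ which extend $x$. For $\theta\in A$ set
\[
\slp_x(\theta)=\sup_{a\in F}\ \min_{y\in A(x)}v(\theta(y)-a).
\]
Since the $\theta(y)$ are integral, one may restrict to $a\in R$. Define
\begin{gather*}
\slp_x(A)=\inf_{\theta\in A}\slp_x(\theta)=\min_l\slp_x(\theta_l),\qquad h_x(A)=\ord_x\HH_A,\\
\sigma_x(A)=\min\{\slp_x(A),\,h_x(A)\}.
\end{gather*}
\end{definition}

By (P3), $h_x(A)=\ord_y\K_A$ for any $y\in A(x)$. In particular $h_x(B)$ is the order of $\G_X$ at the points over $x$.

\begin{lemma}\label{ball}
Let $\rho>0$ and $a\in R^m$. The following are equivalent:
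\begin{enumerate}[\rm(i)]
\item $\ord_{(x,a)}\K_A\geq\rho$;
\item $\theta_l(y)\equiv_\rho a_l$ for all $l$, all $\tilde x\equiv_\rho x$ over any valued extension, and all $y\in A(\tilde x)$;
\item $\theta_l(y)\equiv_\rho a_l$ for all $l$ and all $y\in A(x^\rho)$;
\item $h_x(A)\geq\rho$, and $\theta_l(y)\equiv_\rho a_l$ for all $l$ and one (equivalently, every) $y\in A(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand $f_l(x+u,a_l+T)=\sum c_{\alpha j}u^\alpha T^j$. The $c_{\alpha j}\in R$ are the values at $(x,a)$ of the Hasse derivatives of $f_l$. Hence (i) says that
\[
v(c_{\alpha j})\geq(d_l-|\alpha|-j)\rho\quad\text{for all } l,\alpha,j.
\]
The roots of $f_l(\tilde x,T)$ are the $\theta_l(y)$ with $y\in A(\tilde x)$. Moreover, all roots of a monic polynomial of degree $d_l$ have value at least $\rho$ exactly when, for each $j$, its coefficient of $T^j$ has value at least $(d_l-j)\rho$. This gives (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(i).

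These conditions imply (iv), because $\HH_A\subset\K_A$. Conversely, assume (iv) for one $y$. Then (i), and hence (ii), holds over a finite extension with $\theta_l(y)$ in place of $a_l$. So (ii) holds for $a$.
\end{proof}

\begin{corollary}\label{props}
\leavevmode
\begin{enumerate}[\rm(a)]
\item $\sigma_x(A)=\sup_{a\in R^m}\ord_{(x,a)}\K_A$. If $F$ is discretely valued and the supremum is finite, then it is attained.
\item The numbers $h_x(A)$ and $\sigma_x(A)$ do not depend on the generators, and each is the minimum of its values on the algebras $S[\theta_l]$. In particular $\sigma_x(B')\leq\sigma_x(B)$.
\item The number $\min\{\rho,\ord_{(x,a)}\K_A\}$ depends only on the class of $(x,a)$ for $\equiv_\rho$. The same holds for $\min\{\rho,h_x(A)\}$ and, if $F$ is fixed, for $\min\{\rho,\sigma_x(A)\}$.
\item Extending $F$ by a finite extension of degree prime to $p$ does not change $\sigma_x(A)$. One has $\sigma_x(A)=h_x(A)$ over a suitable finite extension, and over $F$ itself if $p=0$.
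\item $\min\{\rho,\sigma_{x^\rho}(A)\}=\min\{\rho,\sigma_x(A)\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from Lemma~\ref{ball}(iv). Parts (b) and (c) follow from Lemma~\ref{ball}(ii), which passes from the $\theta_l$ to all polynomials in them over $S$.

By the lemma, the values $\theta_l(y)$, $y\in A(x)$, are congruent to one another to order $h_x(A)$. So $\sigma_x=h_x$ once they lie in $F$. The set of elements of $\bar F$ which are congruent to all of them to a given order is stable under conjugation. It is also stable under taking the mean of $N$ elements, if $N$ is prime to $p$. This proves (d).

For (e), part (c) allows us to replace $x^\rho$ by $x$, regarded over $F^\rho$. Let $g,g'\in F[u]$ and $b\in\bar F$ satisfy $g/g'\equiv_\lambda b$. Choose a monomial $u^\alpha$ at which the value of $g'$ is attained. Comparing the coefficients of $u^\alpha$ gives $v(g_\alpha-bg'_\alpha)\geq\lambda+v(g'_\alpha)$, that is, $g_\alpha/g'_\alpha\equiv_\lambda b$. Since $F(u)$ is dense in $F^\rho$, slopes over $F^\rho$ and over $F$ agree.
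\end{proof}

The next lemma is a version of Hironaka's trick. For arcs which lift to $\Spec A$, it is the formula for the persistence of Bravo, Encinas and Pascual-Escudero \cite{BEP}.

\begin{lemma}\label{nash}
Let $x$ be an arc. Set $Z_0=Z\times\A^1$. Inductively, let $z_i\in Z_i$ be the center of the lift of the graph of $x$, and let $Z_{i+1}$ be the blow up of $Z_i$ at $z_i$. Starting from $\Spec A\times\A^1$, blow up the point of multiplicity $n$ over $z_0$, then the one over $z_1$, and so on, for as long as there is such a point. Then the number of blow ups is $\lfloor\sigma_x(A)\rfloor$.
\end{lemma}

\begin{proof}
Let $S_i$ be the local ring at $z_i$. Its completion has parameters $t$ and $(x_j-x_j(t))/t^i$. Hence its order valuation sends $g\in S[t]$ to $v(g(x^{i+1},t))$, where $x^{i+1}$ is the Gauss point of radius $i+1$.

Suppose that $i$ blow ups have been performed, and that the transform over $S_i$ is generated by the $(\theta_l-a_l)/t^i$, where $a\in k[t]^m$ and $\ord_{(x,a)}\K_A\geq i$. This holds for $i=0$ with $a=0$. By (P1), there is a point of multiplicity $n$ over $z_i$ if and only if, for some $c\in k^m$,
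\[
\theta_l(y)\equiv_{i+1}a_l+c_lt^i\quad\text{for all $l$ and all } y\in A(x^{i+1}).
\]
By Lemma~\ref{ball}, this means that $\ord_{(x,a+ct^i)}\K_A\geq i+1$. In that case (P2) gives the inductive hypothesis for $i+1$.

Finally, such a $c$ exists exactly when $\sigma_x(A)\geq i+1$. Indeed, if $\ord_{(x,a')}\K_A\geq i+1$, then $a'\equiv_i a$ by Lemma~\ref{ball}(iv), and we can truncate $a'$ modulo $t^{i+1}$.
\end{proof}

\part{Strong transversality}\label{p2}

\section{Characterization of strongly transversal morphisms}

For a positive rational number $c=i/j$, let $\K^{[c]}$ be the Rees algebra generated by the $g^iW^{jn}$, where $gW^n$ runs over a finite set of generators of $\K$. Its order at every point is $c$ times that of $\K$.

\begin{theorem}\label{main}
Let $\beta\colon X'\to X$ be a finite dominant morphism of varieties over a perfect field, with $X$ singular. The following are equivalent, where the local conditions are required on each chart.
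\begin{enumerate}[\rm(1)]
\item The morphism $\beta$ is strongly transversal.
\item $\sigma_x(B')=\sigma_x(B)$ for every arc $x$ of $Z$.
\item The morphism $\beta$ is transversal, the extension $\G_X\subset\G_{X'}$ is finite and, if $p>0$, every arc $\gamma'=(\gamma,z)$ of $V'$ with $\gamma\in V(k[[t^p]])$ satisfies
\begin{equation}\label{frob}
v\Big(t\,\frac{dz_l}{dt}\Big)\geq\ord_{\gamma'}\K'\qquad(m<l\leq m').
\end{equation}
\item $\sigma_x(B')=\sigma_x(B)$ for every point $x$ of $Z$, over any valued field.
\item For every rational $0<c<1$ there is a projective birational morphism $\pi\colon Y\to V$ with the following property. The variety $Y$ is covered by open sets $U$ on which $\pi$ has a lift $\iota\colon U\to V'$ such that $\iota^*\K'$ is integral over $\pi^*\K^{[c]}$.
\end{enumerate}
\end{theorem}

\begin{remark}
In characteristic zero, the equivalence of (1) and (3) is \cite[Theorem 7.2]{ABV}. In that case (5) holds with $Y=V$ and $c=1$: send $T_l$, for $l>m$, to the mean of the roots of $f_l$.

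In this section we prove (1)$\Leftrightarrow$(2)$\Rightarrow$(3). The implications (3)$\Rightarrow$(4)$\Rightarrow$(5)$\Rightarrow$(2) are proved in Section~\ref{sections}.
\end{remark}

\begin{proof}[Proof of \textup{(1)$\Rightarrow$(2)}]
Apply to $B$ the blow ups of Lemma~\ref{nash}. Blowing up the images of their centers defines a local sequence of $X$, starting with $X\times\A^1$. Its pull-back to the chart agrees with the given sequence over a neighborhood of each $z_i$. By (1), each of these centers lies under a point of multiplicity $rs$. Lemma~\ref{nash} for $B'$ now gives $\sigma_x(B')\geq\lfloor\sigma_x(B)\rfloor$.

Apply this to the arcs $x(t^N)$, with $N$ prime to $p$. By Corollary~\ref{props}(d) we get $N\sigma_x(B')\geq\lfloor N\sigma_x(B)\rfloor$. Letting $N$ grow gives $\sigma_x(B')\geq\sigma_x(B)$. The other inequality always holds.
\end{proof}

\begin{parrafo}\label{weak}
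{\it Proof of} (2)$\Rightarrow$(1). We will use only the following consequence of (2):
\begin{equation}\label{weakeq}
\slp_x(B')\geq\sigma_x(B)\quad\text{for every arc } x.
\end{equation}
Pull a local sequence of $X$ back to a chart. Suppose that it has been lifted to $X'$ up to step $i$. By (P2) we have a smooth variety $Z_i$ and, locally on it, finite algebras $B_i\subset B'_i$. (An open restriction can be shrunk to the preimage of an open set of $Z_i$ without losing points of multiplicity $s$, because these are alone in their fibers.) Let $\HH_i$ be the transform of $\HH$.

We claim that every arc $x$ of $Z_i$ not contained in the total exceptional divisor satisfies
\begin{equation}\label{star}
\slp_x(B'_i)\geq\min\{\slp_x(B_i),\ \ord_x\HH_i\}.
\end{equation}
For $i=0$ this is \eqref{weakeq}. Restrictions and products with $\A^1$ do not change the three terms. A blow up lowers each of them by $v(e(x))$, by (P2) and (P4). This proves the claim.

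Let $z\in Z_i$ be a closed point under a point of multiplicity $s$. By (P1) and (P4), the right side of \eqref{star} is at least $1$ for arcs centered at $z$. Let $f$ be the minimal polynomial of a generator of $B'_i$. Along each such arc, the roots of $f$ are all congruent modulo $t$ to a constant $c$. This constant is the only root of $f$ at $z$, so it does not depend on the arc. Hence the coefficient of $T^{\deg f-j}$ in $f(T+c)$ has order at least $j$ along these arcs. Taking a general line through $z$, we see that it lies in $\m_z^j$. By (P1), there is a point of multiplicity $rs$ over $z$.

Thus $F_{rs}(X'_i)\to F_s(X_i)$ is onto. In particular the next center lifts to a regular center of multiplicity $rs$ \cite[2.9]{ABV}, and the induction continues. \qed
\end{parrafo}

\begin{proof}[Proof of \textup{(2)$\Rightarrow$(3)}]
We have just seen that $\beta$ is transversal. Finite extensions of $k((t))$ are again fields of Laurent series over $k$. So (2) and Corollary~\ref{props}(d) give $h_x(B')=h_x(B)$ for all arcs, and $\HH\subset\HH'$ is finite.

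Let $\gamma'=(\gamma,z)$ be as in (3), and let $0<\rho\leq\ord_{\gamma'}\K'$ be finite. Regard the image $x$ of $\gamma$ in $Z$ as a point over $k((t^p))$. Then
\[
\sigma_x(B')=\sigma_x(B)\geq\ord_\gamma\K\geq\rho .
\]
So for $y\in B'(x)$ there is $a_l\in k[[t^p]]$ with $a_l\equiv_\rho\theta_l(y)\equiv_\rho z_l$. Therefore $v(t\,dz_l/dt)\geq\rho$.
\end{proof}

\begin{example}\label{nine}
The blow up in (5) cannot be omitted. Let $p=2$, $S=k[x_1,x_2,x_3]$ and $\m=(x_1,x_2,x_3)$. Set $g_l=x_l^3+x_3^3$ for $l=1,2$. The ideal $I=(g_1,g_2)$ is radical, and defines nine lines. Let $\omega^2+\omega=x_1$, and set
\[
B=S[g_1\omega,g_2\omega],\qquad B'=B[z],\qquad z^2=f=x_1x_2x_3(x_1^3+x_2^3+x_3^3).
\]
The minimal polynomials for $B$ are $T^2+g_lT+g_l^2x_1$. Hence $\ord_{(x,0)}\K=\sigma_x(B)=v(I)$ for every arc $x$. One has the identity
\[
x_3^2f=x_1^4x_2^4+x_1x_2g_1g_2 .
\]
If $v(x_3)=v(\m)<\infty$, it shows that $v(z-x_1^2x_2^2/x_3)\geq v(I)$. Otherwise $v(z)\geq3v(\m)=v(I)$. So \eqref{weakeq} holds, and $\Spec B'\to\Spec B$ is strongly transversal.

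Suppose that a lift as in (5) existed on a neighborhood of the origin of $V$, for some $c>0$. Restricting it to $Z\times\{0\}$ gives a function $\psi$, regular at the origin, with $\psi^2+f\in I$. Since $I$ is radical, $x_3\psi+x_1^2x_2^2\in I$. Then $x_1^2x_2^2\in(x_1^3,x_2^3,x_3)$, which is false.
\end{example}

\section{Sections after a blow up}\label{sections}

The main step is to pass from arcs to arbitrary valued fields, where resolution of singularities is not available. We will deform a point inside a disc, and then specialize the disc to an arc. The seminorm on differentials used below is a variant of the K\"ahler seminorm of Temkin \cite{Te}.

\begin{parrafo}\label{tools}{\bf Results on valued fields.}
Let $F$ be a valued field of characteristic $p>0$.
\begin{enumerate}[(V1)]
\item The cotangent complex of $R$ over $\mathbb F_p$, or equivalently over $k$, is the flat module $\Omega_R$ in degree zero. The inverse Cartier maps $\Omega^i_R\to H^i(\Omega_R^\bullet)$ are bijective. This is due to Gabber--Ramero \cite[6.5.8, 6.5.21]{GR} and Gabber \cite[Appendix A]{KST}.
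\item Let $C$ be a spherically complete valued extension of $F$. A linear contraction from a subspace of a seminormed $F$-vector space to $C$ extends to a contraction on the whole space (Ingleton; see \cite[Theorem 4.8]{vR}).
\item Suppose that $F$ is perfect, and that all conjugates of $b\in\bar F$ are congruent for $\equiv_\lambda$. Then for each $\rho<\lambda$ there is $a\in F$ with $v(b-a)>\rho$ (Ax \cite{Ax}).
\item Two algebraically closed, nontrivially valued extensions of the trivially valued field $k$ satisfy the same first order sentences with parameters in $k$ (Robinson \cite{Ro}).
\end{enumerate}
\end{parrafo}

\begin{lemma}\label{taylor}
Assume that $p>0$ and that $F$ has dense value group. Let $z\in R$ and $\rho\in\mathbb R$ satisfy $v(z-a^p)\leq\rho$ for all $a\in R$. Then there are an algebraically closed valued extension $C$ with value group $\mathbb R$, and a homomorphism of $k$-algebras
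\[
\phi=\sum_{n\geq0}\phi_nT^n\colon R\longrightarrow R_C[[T]],
\]
such that $\phi_0$ is the inclusion, $v(\phi_1(z))=\rho$, and $v(\phi_n(g))\geq v(g)$ for all $n$ and $g$.
\end{lemma}

\begin{proof}
Take $C$ algebraically closed and spherically complete, with value group $\mathbb R$. A torsion-free $R$-module $M$ defines a seminorm on $M\otimes F$, written additively as $v_M(\omega)=\sup\{v(b):\omega\in bM\}$.

First, $\Ext^1_R(M,R_C)=0$. Indeed, let $N$ be an extension of $M$ by $R_C$. Then $v_N$ restricts to $v$ on $C\subset N\otimes F$, because $M$ is torsion-free and the value group is dense. By (V2) the identity of $C$ extends to a contraction, which is a retraction of $N$ onto $R_C$.

Next, $v_{\Omega_R}(dz)\leq\rho$. Otherwise $dz=b^p\omega$, with $\omega\in\Omega_R$ and $\rho<v(b^p)<\infty$. By (V1), $\Omega^2_R$ is torsion-free, so $\omega$ is closed. Its class in $H^1(\Omega_R^\bullet)$ is killed by $b^p$. By (V1) again this class is zero, so $\omega=dg$. Then $z-b^pg\in\ker d=R^p$, contrary to the hypothesis.

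It now follows from (V2) that there is a derivation $\phi_1\colon R\to R_C$ with $v(\phi_1(z))=\rho$. The obstruction to lifting a map $R\to R_C[T]/T^n$ to $R_C[T]/T^{n+1}$ lies in $\Ext^1_R(\Omega_R,R_C)=0$, by (V1). Hence $\phi_0+\phi_1T$ extends to $\phi$.

For $\eta>0$, the function $v_\eta(g)=\min_n(v(\phi_n(g))+n\eta)$ is a nonnegative valuation on $R$. Choose $b$ with $0<v(b)<\eta$, so that $v_\eta(b)=v(b)$. If $jv(g)\geq iv(b)$, then $b^i$ divides $g^j$, and therefore $jv_\eta(g)\geq iv(b)$. It follows that $v_\eta(g)\geq v(g)$. Now let $\eta$ tend to $0$.
\end{proof}

\begin{proposition}\label{descent}
Assume that $p>0$ and that \eqref{frob} holds. Let $F$ have dense value group, and let $\gamma'=(\gamma,z)\in V'(R)$ with $\gamma\in V(R^p)$. If $\ord_{\gamma'}\K'>\rho>0$, then for each $l>m$ there is $a\in R$ with $v(z_l-a^p)>\rho$.
\end{proposition}

\begin{proof}
Suppose that this fails for some $l$, and apply Lemma~\ref{taylor} to $z_l$. Choose nonzero $\varpi,e\in C$ with $v(\varpi)>0$ and
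\[
\rho+v(\varpi)<v(e)\leq\ord_{\gamma'}\K'.
\]
For $T\in R_C$, the map $g\mapsto\sum\phi_n(g)\varpi^nT^n$ is a homomorphism $R\to R_C$ which does not decrease values. In the \'etale coordinates of $V'$, it carries $\gamma'$ to a point
\[
\gamma'+\epsilon(T),\qquad\epsilon(T)=\sum_{n\geq1}\epsilon_nT^n,\qquad v(\epsilon_n)\geq nv(\varpi).
\]
These data have three properties:
\begin{enumerate}[i)]
\item $\K'$ has order at least $v(e)$ at $\gamma'+\epsilon(T)$, for every $T\in R_C$;
\item the components of $\epsilon_n$ along $V$ vanish if $p\nmid n$, because $\gamma\in V(R^p)$;
\item the $z_l$-component $\epsilon_{1,l}$ of $\epsilon_1$ satisfies $v(\epsilon_{1,l})<v(e)$.
\end{enumerate}
By Corollary~\ref{props}(c), we may truncate $\epsilon$ at a sufficiently large degree $N$.

Consider the assertion that there exist an integral point $\gamma'$, vectors $\epsilon_1,\dots,\epsilon_N$ with entries in the maximal ideal, and an element $e\neq0$, satisfying i)--iii). It is a first order sentence with parameters in $k$. Indeed, $\gamma'+\epsilon(T)$ is the unique point with the prescribed coordinates and with the same reduction as $\gamma'$. By (V4), such data exist over the algebraic closure of a field of Laurent series. They are defined over a finite subextension, which we write as $k((t))$, with $v(t)=1$.

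Let $M>N$ be a multiple of $p$, and put $t=\tau^M$ and $T=\tau$. We obtain an arc of $V'$ over $k[[\tau]]$. By i), $\K'$ has $\tau$-order at least $Mv(e)$ along it. By ii), its projection to $V$ is defined over $k[[\tau^p]]$. Its coordinate $z_l$ is
\[
z_l(\tau^M)+\sum_{n=1}^N\epsilon_{n,l}(\tau^M)\tau^n ,
\]
which contains a nonzero term of exponent $Mv(\epsilon_{1,l})+1$. This exponent is prime to $p$, and it is smaller than $Mv(e)$ by iii). This contradicts \eqref{frob}.
\end{proof}

\begin{proof}[Proof of \textup{(3)$\Rightarrow$(4)} in Theorem~\ref{main}]
Finiteness gives $h_x(B')=h_x(B)$ at every point. By Corollary~\ref{props}(d), this settles the case $p=0$.

Let $p>0$. If $F$ is discretely valued, we adjoin $\ell^n$-th roots of a uniformizer for all $n$, where $\ell\neq p$ is a prime, and complete. This does not change $\sigma$, so we may assume that the value group is dense.

Let $0<\rho<\sigma_x(B)$, and choose $\gamma\in V(R)$ over $x$ with $\ord_\gamma\K>\rho$. Since $h_x(B')>\rho$, we can apply (V3), over the completed perfect closure of $F$, to the values $\theta_l(y)$ with $l>m$. By density and Lemma~\ref{ball}(iv), there are a power $q$ of $p$ and a vector $z$ with entries in $R^{1/q}$ such that $\ord_{(\gamma,z)}\K'>\rho$.

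If $q>1$, Proposition~\ref{descent} applies over $F^{1/q}$. Together with Corollary~\ref{props}(c), it allows us to replace $q$ by $q/p$. Repeating this, we reach $q=1$. Hence $\sigma_x(B')>\rho$.
\end{proof}

\begin{proof}[Proof of \textup{(4)$\Rightarrow$(5)}]
Write $c=i/j$, and fix finite sets of generators of $\K$ and $\K'$, the latter containing the $f_lW^{d_l}$. Let $O$ be a valuation ring of $K(V)$ containing $\OO(V)$. Let $gW^n$ be a generator of $\K$ for which the value of $g$, divided by $n$, is least. We claim that there is $z\in O^{m'-m}$ such that
\begin{equation}\label{local}
g'(z)^{jn}/g^{in'}\in O\quad\text{for every generator $g'W^{n'}$ of $\K'$.}
\end{equation}

If $g$ is a unit, take $z=0$. Otherwise set $\mathfrak q=\sqrt{gO}$ and $\mathfrak p=\bigcap_Ng^NO$. Then $O_{\mathfrak q}/\mathfrak p$ is a valuation ring of rank one. Over its completion we get a point $\gamma$ of $V$ with $0<\ord_\gamma\K=v(g)/n<\infty$. By (4) and Lemma~\ref{ball}, there is $z$ with
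\[
\ord_{(\gamma,z)}\K'>c\,v(g)/n .
\]
By density we can take $z$ with entries in $O_{\mathfrak q}$. As the inequality is strict, the quotients in \eqref{local} lie in $\mathfrak qO_{\mathfrak q}\subset O$. In particular $f_l(z_l)\in O$. Since $f_l$ is monic, $z_l\in O$. This proves the claim.

The entries of $z$ and the quotients in \eqref{local} form a finite set of rational functions on $V$. The valuation rings containing this set form an open subset of the Zariski--Riemann space of $V$. That space is quasi-compact, so there are finitely many such sets with the property that each $O$ contains one of them.

Let $Y\subset V\times(\mathbb P^1)^N$ be the closure of the graph of all the functions in these sets. Every point of $Y$ is dominated by some $O$. Hence all the functions of one of the sets are regular near that point. There, $z$ defines a lift $\iota$, and $(\iota^*g'\,W^{n'})^{jn}$ is a multiple of $(g^iW^{jn})^{n'}$.
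\end{proof}

\begin{proof}[Proof of \textup{(5)$\Rightarrow$(2)}]
Let $x$ be an arc, and let $0<\rho<\sigma_x(B)$. Choose an arc $\gamma$ of $V$ over $x$ with $\ord_\gamma\K\geq\rho$. By Corollary~\ref{props}(c), we may move $\gamma$ within its class for $\equiv_\rho$. So we may assume that its generic point lies where $\pi$ is an isomorphism. Then $\gamma$ lifts to one of the open sets $U$, and composing with $\iota$ gives $\sigma_x(B')\geq c\rho$. Let $c$ tend to $1$. This completes the proof of Theorem~\ref{main}.
\end{proof}

By a \emph{log resolution} of $\K$ we mean a proper birational morphism $\pi\colon Y\to V$, with $Y$ smooth, such that $\pi^*\K$ has the same integral closure as $\OO_Y[\OO_Y(-bE)W^b]$. Here $E=\sum\rho_iE_i$ is an effective $\mathbb Q$-divisor with simple normal crossing support, and $bE$ is integral. Each $E_i$ defines a point $\xi_i$ of $Z$, over the completion of $K(V)$ along $E_i$.

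\begin{theorem}\label{finite}
Suppose that a log resolution of $\K$ is given on each chart. Then $\beta$ is strongly transversal if and only if $\sigma_{\xi_i}(B')\geq\rho_i$ for the finitely many divisors $E_i$. In that case, condition \textup{(5)} of Theorem~\ref{main} holds on these $Y$ with $c=1$.
\end{theorem}

\begin{proof}
We have $\sigma_{\xi_i}(B)\geq\rho_i$, so necessity follows from (4). Conversely, assume the inequalities. By Lemma~\ref{ball} and density, for each $i$ there is a vector $z^{(i)}$ with entries in $\OO_{Y,E_i}$ such that $\K'$ has order at least $\rho_i$ along $E_i$ at $(\pi,z^{(i)})$. We glue these vectors near a closed point of $Y$.

Let $Q$ be the local ring at that point, and let the $t_i$ be equations of the $E_i$ through it. The ring $Q_1=Q[t_i^{1/b}]$ is regular, and contains $e=\prod t_i^{\rho_i}$. Fix $l>m$. Let $Q_2$ be a finite normal domain over $Q_1$ containing a root $\theta$ of $f_l$. By the direct summand theorem \cite{Ho}, there is a $Q_1$-linear retraction $Q_2\to Q_1$. Compose it with the projection $Q_1\to Q$ given by the monomial basis. This gives a $Q$-linear retraction $\psi\colon Q_2\to Q$ with
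\[
\psi(eQ_2)\subset\Big(\prod t_i^{\lceil\rho_i\rceil}\Big)Q .
\]
Set $z_l=\psi(\theta)$. By Lemma~\ref{ball}, $\theta-z_l^{(i)}\in eQ_2\otimes_QQ_{(t_i)}$. Hence $z_l-z_l^{(i)}$ has order at least $\rho_i$ along $E_i$.

Thus $\iota=(\pi,z)$ is regular near the point, and $\iota^*\K'$ has order at least $\rho_i$ along each $E_i$ through it. Since $Y$ is normal, $\iota^*\K'$ is integral over $\pi^*\K$. The proof of (5)$\Rightarrow$(2) now applies.
\end{proof}

\part{Applications}\label{p3}

\section{Global construction of strongly transversal morphisms}

\begin{theorem}\label{global}
Let $X$ be a singular variety over a perfect field, and let $L$ be a finite extension of $K(X)$. There is a unique finite morphism of varieties $X_L\to X$, with $K(X_L)=L$, having the following property. A finite morphism of varieties $X'\to X$ with $K(X)\subset K(X')\subset L$ is strongly transversal if and only if $\OO_{X'}\subset\OO_{X_L}$ as sheaves on $X$.

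In particular, $X_L\to X$ is strongly transversal. Outside $F_s(X)$ it is the normalization of $X$ in $L$.
\end{theorem}

\begin{proof}
Let $\overline\OO$ be the integral closure of $\OO_X$ in $L$; it is coherent. Call a coherent $\OO_X$-subalgebra of $\overline\OO$ \emph{good} if its spectrum is strongly transversal over $X$. By Theorem~\ref{main}(2) and Corollary~\ref{props}(b), subalgebras of good algebras are good, and the algebra generated by two good algebras is good. Since $\overline\OO$ is Noetherian as an $\OO_X$-module, there is a largest good algebra. We let $X_L$ be its spectrum.

It remains to find a good algebra which agrees with $\overline\OO$ outside $F_s(X)$. We use a variant of the local construction in \cite[\S8]{ABV}. Let $\mathcal I$ be the ideal of $F_s(X)$. By (P3), there is an $N$ such that, on each of our finitely many charts, $\mathcal I^NB$ lies in the ideal generated by the coefficients of the generators of $\K$. Then
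\[
v(g(y))\geq h_x(B)\quad\text{for all points $x$, all $y\in B(x)$ and all $g\in\mathcal I^NB$.}
\]
Set $\mathcal A=\OO_X+\mathcal I^N\overline\OO$. On a chart, let $\theta$ be a section of $\mathcal I^N\overline\OO$, and let $0<\rho\leq h_x(B)$. If $\tilde x\equiv_\rho x$, then $h_{\tilde x}(B)\geq\rho$. So all the values of $\theta$ over $\tilde x$ are congruent to $0$ for $\equiv_\rho$. By Lemma~\ref{ball},
\[
\sigma_x(S[\theta])\geq h_x(B)\geq\sigma_x(B).
\]
Hence $\mathcal A$ satisfies condition (2) of Theorem~\ref{main}, and is good.
\end{proof}

\section{On the range of the integrality criterion}

\begin{theorem}\label{range}
Let $p$ be a prime, and let $s\geq2$ and $r\geq1$. Consider transversal morphisms $\beta\colon X'\to X$ of generic rank $r$, over perfect fields of characteristic $p$, where $X$ has maximum multiplicity $s$.
\begin{enumerate}[\rm(1)]
\item Finiteness of $\G_X\subset\G_{X'}$ implies strong transversality for all such $\beta$ if and only if $p\nmid r$ and either $p\nmid s$ or $s=p$.
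\item It does so for all such $\beta$ with $X$ normal if and only if $p\nmid r$.
\end{enumerate}
In the remaining cases there are counterexamples over every algebraically closed field of characteristic $p$.
\end{theorem}

The case $s=p$ rests on the following lemma.

\begin{lemma}\label{degp}
Let $s=p$, and let $x$ be an arc with $0<h=h_x(B)<\infty$. Let $w=x^h$ be the Gauss point, over $M=F^h$. Assume that $B_M=B\otimes_SM$ is a field. Let $\tau\in B_M$ and $b'\in\bar F$ satisfy $\tau(y)\equiv_hb'$ for all $y\in B(w)$. Then there is $z_0\in M$ with $v(\tau-z_0)\geq\slp_w(B)$.
\end{lemma}

\begin{proof}
Choose a generator $\theta$ of $B$ with $h_x(S[\theta])=h$. It does not lie in $S$, because $h$ is finite. So its minimal polynomial $f$ has degree $p$, and $B_M=M[\theta]$. Write $\tau=P(\theta)$, with $P\in M[T]$ of degree less than $p$. We first show that
\begin{equation}\label{deriv}
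v(P'(\theta))\geq0 .
\end{equation}

Let $F_1/F$ be a finite extension containing $b'$, a root $b$ of $f(x,T)$, and an element $e$ of value $h$. The valuation ring $O$ of $F_1^h$ is discrete, with residue field $k(\bar u)$, where $\bar u$ is the class of $u/e$. By Lemma~\ref{ball}, the monic polynomial
\[
g(T)=e^{-p}f(x+u,b+eT)
\]
lies in $O[T]$. Its reduction $\bar g\in k[\bar u,T]$ has total degree $p$ and no constant term. It has a term of degree less than $p$, because $\K_{S[\theta]}$ has order exactly $h$ at $(x,b)$.

We claim that $\bar g$ is square-free in $k(\bar u)[T]$. The roots of $f(w,T)$ are conjugate over $M$, and conjugation preserves the equivalence relation $v(\theta_i-\theta_j)>h$. Since $p$ is prime, either there are $p$ classes, or there is only one. In the first case $\bar g$ is separable. In the second case $\bar g=T^p-\varphi(\bar u)$, where $\varphi$ has a term of degree strictly between $0$ and $p$. So $\varphi$ is not a $p$-th power, and $\bar g$ is irreducible. This proves the claim.

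It follows that $O[T]/(g)$ is normal. The element $(P(b+eT)-b')/e$ is integral over $O$, by the hypothesis on $\tau$. Since it has degree less than $p$, it lies in $O[T]$. Differentiating gives $P'(b+eT)\in O[T]$, and evaluating at $T=(\theta-b)/e$ gives \eqref{deriv}.

The field $M$ is complete and discretely valued. Choose $a\in M$ maximizing $\lambda=v(\theta-a)$, so that $\lambda\geq\slp_w(B)$, and put $\xi=\theta-a$. By maximality, either $\lambda\notin v(M)$, or a multiple of $\xi$ of value zero has its residue outside the residue field of $M$. As $[B_M:M]=p$, in both cases
\[
v\Big(\sum_{j<p}z_j\xi^j\Big)=\min_jv(z_j\xi^j)\qquad(z_j\in M).
\]
Write $P(T)=\sum_{j<p}z_j(T-a)^j$. By \eqref{deriv}, $v(z_j\xi^{j-1})\geq0$ for $1\leq j<p$. Therefore $v(\tau-z_0)\geq\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{range}: sufficiency]
Assume that $p\nmid r$, and that $\G_X\subset\G_{X'}$ is finite. Then $h_x(B')=h_x(B)$ at every point. Let $x$ be an arc, and let $0<\rho\leq\sigma_x(B)$ be finite. By Theorem~\ref{main}, it suffices to show that $\sigma_x(B')\geq\rho$.

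Since $\HH\neq0$, we can move $x$ within its class for $\equiv_\rho$ so that $h=h_x(B)$ is finite. Let $w=x^h$ and $M=F^h$. By Corollary~\ref{props}, $\slp_w(B)\geq\rho$, and it is enough to prove that $\slp_w(\theta')\geq\rho$ for each $\theta'\in B'$.

The map $S\to M$ is injective. So $B_M$ has dimension $s$ over $M$, and $B'_M$ is free of rank $r$ over $B_M$. Set
\[
\tau=\tfrac1r\Tr_{B'_M/B_M}(\theta').
\]
Let $b'$ be a value of $\theta'$ over $x$. Since $h_x(B')=h$, all values of $\theta'$ over $w$ are congruent to $b'$ for $\equiv_h$. The values of $\tau$ are means of $r$ of them, so they are also congruent to $b'$. As $h\geq\rho$, it suffices to approximate the values of $\tau$ by an element of $M$, to order $\rho$.

If $X$ is normal, then $\tau\in B$, and we use $\slp_w(B)\geq\rho$. If $B_M$ has a residue field of degree prime to $p$ over $M$, we take the normalized trace of $\tau$ in that field. This covers the case $p\nmid s$, and also the case where $s=p$ and $B_M$ is not a field. The remaining case is Lemma~\ref{degp}.
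\end{proof}

\begin{parrafo}\label{setup}{\bf The counterexamples.}
Let $k$ be algebraically closed. In each example $S$ is a polynomial ring, $\m$ is the ideal of the origin, and $B$ is a domain of rank $s$ over $S$, with multiplicity $s$ at the origin. We take $B'=B[z]$, inside an algebraic closure, where $z^p=f\in\m^p$. By (P1), the extension $B\subset B'$ is transversal. One has
\[
h_x(S[z])=\min_{0<|\alpha|<p}\frac{v(\Delta^\alpha f(x))}{p-|\alpha|}.
\]
Moreover, $\sigma_x(S[z])\leq v(f(x))/p$ for every arc with $p\nmid v(f(x))$. For instance, if $f=x_1^{2p-1}$, then
\begin{equation}\label{cusp}
h_x(S[z])\geq2v(x_1),\qquad\text{and}\qquad\sigma_x(S[z])\leq2-\tfrac1p\ \text{ if } x_1=t .
\end{equation}
We will check that $h_x(S[z])\geq h_x(B)$ for all arcs, so that $\G_X\subset\G_{X'}$ is finite. We will also exhibit an arc with $\sigma_x(S[z])<\sigma_x(B)$, so that $\beta$ is not strongly transversal.
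\end{parrafo}

\begin{example}[$p\mid s$, $s>p$ and $r=1$]\label{ex1}
Let $S=k[x_1]$, $B=S[y]/(y^s-x_1^{2s-1})$ and $f=x_1^{2p-1}$. The extension is birational, since in the parametrization $x_1=u^s$ one has $z=u^{(2p-1)s/p}$. The derivative with respect to $x_1$ shows that $h_x(B)\leq2v(x_1)$. On the arc $x_1=t$,
\[
\sigma_x(B)\geq\ord_{(x,0)}\K=2-\tfrac1s>2-\tfrac1p .
\]
Now apply \eqref{cusp}.
\end{example}

\begin{example}[$r=p$, $X$ a normal surface, any $s$]\label{ex2}
Let $S=k[x_1,x_2]$.

\emph{Case $s\geq3$.} Let $B=S[y]/(y^s+a_1y^{s-1}+\dots+a_s)$, where $a_j$ is a general form of degree $2j$. By Bertini's theorem the equation defines a smooth irreducible curve in $\mathbb P(1,1,2)$, so $B$ is a normal domain. The curve is separable over $\mathbb P^1$. No fiber over $\mathbb P^1$ is a single point, because the polynomials $(y-c)^s$ have codimension $s-1\geq2$ among the monic ones. Hence, over any arc, two roots differ by an element of value $2v(\m)$. Since also $\ord_{(x,0)}\K\geq2v(\m)$, we get $\sigma_x(B)=h_x(B)=2v(\m)$. Take $f=x_1^{2p-1}$ and the arc $(t,t)$, and apply \eqref{cusp}.

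\emph{Case $s=p=2$.} Let $B=S[y]/(y^2+x_1^3+x_2^3)$, which has an isolated singularity. Here $h_x(B)=2v(\m)$, and $\sigma_x(B)=2$ on the arc $(t,t)$. Take $f=x_1^3$ and apply \eqref{cusp}.

\emph{Case $s=2$, $p$ odd.} Let $B=S[y]/(y^2-g)$, where $g=x_1^{4p}+x_1x_2^{4p-1}$ is square-free. Set $n=(p+1)/2$ and
\[
f=\frac{g^n-x_1^{4pn}}{x_2^{3p}},\qquad\text{so that}\qquad df=n\,g^{(p-1)/2}x_2^{p-2}(x_2\,dx_1-x_1\,dx_2).
\]
This $f$ is a form of degree $p(2p-1)$. Since $gW^2\in\K$, the first derivatives of $f$ belong to $\K$ in degree $p-1$. For $|\alpha|<p$, the operator $\Delta^\alpha$ is a product of derivations, up to a unit. Hence $\Delta^\alpha f\,W^{p-|\alpha|}\in\K$ for $0<|\alpha|<p$, and $h_x(S[z])\geq h_x(B)$. On the arc $(t^2,t)$ we have $\sigma_x(B)\geq\ord_{(x,0)}\K\geq2p$, whereas
\[
v(f)=n(4p+1)-3p=2p^2-\tfrac{p-1}2 .
\]
This number is prime to $p$, so $\sigma_x(S[z])<2p$.

In all three cases $r=p$. When $B$ is generically separable over $S$, this follows from $df\neq0$. In the second case it follows from the independence of $d(x_1^3)$ and $d(x_2^3)$.
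\end{example}

\begin{proof}[Proof of Theorem~\ref{range}: necessity]
The field $K(X')$ has finite extensions of every degree. So, by Theorem~\ref{global}, we can compose any of the examples with a strongly transversal morphism $X''\to X'$ of arbitrary generic rank. The composite is transversal, the extension $\G_X\subset\G_{X''}$ is finite, and $\sigma_x(B'')\leq\sigma_x(B')<\sigma_x(B)$ on the chosen arc.

In this way Example~\ref{ex1} gives counterexamples for all $r$, when $p\mid s$ and $s>p$. Example~\ref{ex2} gives counterexamples with $X$ normal for all $s$, when $p\mid r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABV} C. Abad, A. Bravo, O. E. Villamayor U., \emph{Finite morphisms and simultaneous reduction of the multiplicity}, Math. Nachr. 293 (2020); arXiv:1710.01805.

\bibitem{Ax} J. Ax, \emph{Zeros of polynomials over local fields---the Galois action}, J. Algebra 15 (1970), 417--428.

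\bibitem{BV} A. Benito, O. E. Villamayor U., \emph{On elimination of variables in the study of singularities in positive characteristic}, arXiv:1103.3462.

\bibitem{BE} A. Bravo, S. Encinas, \emph{Finite morphisms and Nash multiplicity sequences}, arXiv:1912.00006.

\bibitem{BEP} A. Bravo, S. Encinas, B. Pascual-Escudero, \emph{Nash multiplicity sequences and Hironaka's order function}, arXiv:1802.02566.

\bibitem{GR} O. Gabber, L. Ramero, \emph{Almost ring theory}, Lecture Notes in Math. 1800, Springer, 2003.

\bibitem{Ho} M. Hochster, \emph{Contracted ideals from integral extensions of regular rings}, Nagoya Math. J. 51 (1973), 25--43.

\bibitem{KST} M. Kerz, F. Strunk, G. Tamme, \emph{Towards Vorst's conjecture in positive characteristic}, Compos. Math. 157 (2021); arXiv:1812.05342.

\bibitem{Ro} A. Robinson, \emph{Complete theories}, North-Holland, 1956.

\bibitem{vR} A. C. M. van Rooij, \emph{Non-Archimedean functional analysis}, Marcel Dekker, 1978.

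\bibitem{Te} M. Temkin, \emph{Metrization of differential pluriforms on Berkovich analytic spaces}, in: Nonarchimedean and tropical geometry, Simons Symposia, Springer, 2016.

\bibitem{Vi} O. E. Villamayor U., \emph{Equimultiplicity, algebraic elimination, and blowing-up}, Adv. Math. 262 (2014), 313--369.

\end{thebibliography}

\end{document}
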